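\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shL}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\NEP}{\overline{\operatorname{NE}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\co}{\colon}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\simq}{\sim_{\QQ}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Del Pezzo surfaces with a nonrational singularity]
{Del Pezzo surfaces with a nonrational singularity over arbitrary fields}
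\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the normal del Pezzo surfaces with a nonrational singularity,
over every ground field and for every base number. This removes both
perfectness and minimality from Schr\"oer's classification, with no exceptions
in characteristic two or three. The surfaces arise by contracting a section of
a ruled surface, subject to a local condition on the fibers and one global
inequality. As an application, we decide which surfaces with big anticanonical
class have a finitely generated anticanonical ring.
\end{abstract}

\maketitle

\section*{Introduction}

A proper normal surface $Z$ over a field $k$ is a \emph{del Pezzo surface} if
$-K_Z$ has positive square and positive degree on every curve, in the sense of
Mumford's intersection theory. The canonical class need not be $\QQ$-Cartier.
The \emph{base number} $\rho(Z)$ is the rank of $\Pic(Z)$ modulo numerical
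equivalence. This paper is about del Pezzo surfaces with a nonrational
singularity, such as the cone over an elliptic curve.

Over algebraically closed fields, the Gorenstein surfaces of this kind were
determined by Hidaka and Watanabe \cite{HW}. The complex theory, including the
description of the resolution as a blown-up ruled surface, goes back to
B\u{a}descu \cite{Badescu}, Fujisawa \cite{Fujisawa} and Cheltsov
\cite{Cheltsov}. Schr\"oer \cite{S01} treated perfect ground fields. He proved
that $Z$ is the contraction of a section on a ruled surface, and classified
the case $\rho(Z)=1$ by generalized elementary transformations. See
\cite{PP}, Remark 1.8 for a recent summary, and \cite{OO} for Picard groups in
the geometrically normal case. As noted in \cite{S01}, Remark 2.4, the method
breaks down over imperfect fields. There a regular curve of positive genus may
be dominated by a curve of genus zero, and even a regular del Pezzo surface
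may have $H^1(\O)\neq0$ \cite{Maddock}; see also \cite{S07}.

We give the classification for all ground fields and all base numbers, allowing
geometrically nonreduced surfaces. Take a $\PP^1$-bundle over a regular curve
$B$ of genus $g>0$, with a section $S$ of self-intersection $-e$. Blow up
closed points away from $S$, contract some fiber components, and call the
result $Y$. The main result, Theorem \ref{main}, says that $S\subset Y$
contracts to a del Pezzo surface if and only if all fibers are
\emph{admissible} and
$$
(1-\tau)e>2g-2+\sum_{b\in B}\deg(b)(\beta_b-\tau\alpha_b),
\qquad \tau=\max_b\tau_b,
$$
and that every del Pezzo surface with a nonrational singularity comes from
exactly one such pair $(Y,S)$. Admissibility and the rational numbers
$\alpha_b,\beta_b,\tau_b$ are computed from the weighted intersection graph
over $b$. The position of the centers plays no further role. If the fibers of
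$Y$ are irreducible, then $\tau=0$ and the inequality becomes Schr\"oer's. On
the way, we classify all normal surfaces without pluricanonical sections that
contain a nonrational singularity (Theorems \ref{structure} and
\ref{converse}).

The proof has two main steps. First, we find the ruling from the adjoint class
$K_X+D$, where $D$ is a smallest exceptional divisor on a resolution $X$ with
$H^1(\O_D)\neq0$. This relies on Tanaka's minimal model theory
\cite{T18,T20} and avoids the question of genus change. Second, one positivity
statement, Proposition \ref{key}, controls all horizontal curves at once.

Finally, we extend the description of anticanonical models in \cite{S01} to
arbitrary fields. We show that finite generation of the anticanonical ring is
decided by an explicit class in $\Pic(B)\otimes\QQ$.

\section{Surfaces with ineffective adjoint class}

Let $k$ be any field. A \emph{surface} is a normal integral proper $k$-scheme
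$X$ of dimension two with $H^0(\O_X)=k$. Dimensions, degrees and intersection
numbers are taken over $k$. On singular surfaces we use the pullback and
intersection numbers of \cite{Mumford}. Minimal resolutions exist, and regular
surfaces are projective \cite{L69,L78}. A $\QQ$-divisor is
\emph{$\QQ$-effective} if it is $\QQ$-linearly equivalent to a $\QQ$-divisor
$T\geq0$.

A \emph{contraction} is a birational morphism of surfaces. A \emph{fibration}
is a morphism $\pi\co X\ra B$ onto a regular curve with $\pi_*\O_X=\O_B$, and a
\emph{ruling} is a fibration with generic fiber $\PP^1_{k(B)}$. The
\emph{genus} of $B$ is $h^1(\O_B)$. The \emph{horizontal degree} of a divisor
is its degree over $k(B)$ on the generic fiber.

For an integral curve $C$, the number $d(C)=h^0(\O_C)$ divides the degree of
every invertible sheaf on $C$. Suppose that $X$ is regular. A
\emph{$(-1)$-curve} is an integral curve $E$ with $K_X\cdot E<0$ and $E^2<0$.
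It satisfies $K_X\cdot E=E^2=-d(E)$, and arises by blowing up a closed point
on a regular surface (\cite{L69}, \S27). We need the following facts about
regular surfaces.

\begin{itemize}
\item[(A)] Suppose $K_X$ is negative on an extremal ray of the closed cone of
curves $\NEP(X)$. Then the ray is spanned by a $(-1)$-curve, or it contains
all vertical curves of a fibration whose generic fiber has genus zero, or
$\rho(X)=1$ and $-K_X$ is ample (\cite{T18}, Theorems 1.1, 2.14 and 4.4).
\item[(B)] If $C$ is zero or a regular integral curve, and $K_X+C$ is nef,
then $K_X+C$ is semiample (\cite{T20}, Theorem 1.1; in characteristic zero
\cite{Fujita}).
\item[(C)] If $-K_X$ is ample, then numerically trivial invertible sheaves
have finite order (\cite{BT}, Theorem 4.1; in characteristic zero this follows
from Kodaira vanishing).
\end{itemize}

If $K_X$ is not $\QQ$-effective, then (A) and (B) show that $X$ has a
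fibration with generic fiber of genus zero or contracts to a regular del Pezzo
surface. In particular, $K_X$ is not pseudoeffective.

Call an effective divisor $D$ on a regular surface \emph{critical} if
$H^1(\O_D)\neq0$, but $H^1(\O_{D'})=0$ for all $0\leq D'<D$. Such minimal
cycles are familiar from Laufer's work on singularities \cite{Laufer}, and
the use of $K_X+D$ to find rulings is modeled on the theory of open surfaces
\cite{Miyanishi}. Note that $D$ need not be reduced.

\begin{lemma}\label{critical}
If $D$ is critical, then $(K_X+D)\cdot C\geq0$ for each integral component $C$
of $D$.
\end{lemma}

\proof
Consider $0\ra\omega_{D-C}\ra\omega_D\ra\O_C(K_X+D)\ra0$. By duality, the
middle term has a nonzero section and the left term has none. So the right
term has a nonzero section.
\qed

\begin{proposition}\label{nonvanishing}
Let $D$ be a critical divisor on a regular surface $X$. Suppose that $L=K_X+D$
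is nef and has positive degree on every $(-1)$-curve. Then $L$ is
$\QQ$-effective.
\end{proposition}

\proof
Assume the contrary. Then $K_X$ is not $\QQ$-effective, hence not
pseudoeffective. Therefore $h^0(nL)=0$ and $h^2(nL)=h^0(K_X-nL)=0$ for $n>0$.
Riemann--Roch gives $L^2=0$ and $K_X\cdot L\geq0$. Since
$K_X\cdot L=-D\cdot L\leq0$, we obtain
$$
L^2=K_X\cdot L=D\cdot L=0.
$$

We claim that $L\equiv cD$ for some rational $c\geq0$. We may suppose
$L\not\equiv0$, so that $\rho(X)\geq2$. If $K_X+2L$ were negative on an
extremal ray, then so would be $K_X$. This ray contains no $(-1)$-curve $E$,
because $L\cdot E\geq d(E)$. By (A), it contains the fibers $F$ of a fibration
for which $K_X$ has horizontal degree $-2$. The horizontal degree of $L$ is
then a nonnegative integer less than one, so $L\cdot F=0$. By the Hodge index
theorem $L$ is numerically a positive multiple of $F$, contradicting
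$K_X\cdot L=0$. Thus $K_X+2L$ is nef. It is orthogonal to $L$, hence
numerically proportional to $L$, again by the index theorem. So the nonzero
class $D=L-K_X$ is a positive multiple of $L$. This proves the claim.

The $\QQ$-divisor $M=L-cD$ is numerically trivial, and $M\not\sim_\QQ0$ because
$L$ is not $\QQ$-effective. By (C), the surface $X$ does not contract to a
regular del Pezzo surface. So it has a fibration $\pi\co X\ra B$ with generic
fiber of genus zero. On an integral proper curve with $H^1(\O)=0$, every
invertible sheaf of degree zero is trivial. Hence $M$ is $\QQ$-linearly
equivalent to a vertical divisor. Being numerically trivial, it satisfies
$M\simq\pi^*M_0$, where $\deg M_0=0$ and $M_0\not\sim_\QQ0$.

As $L$ is nef, $D$ has a horizontal component $C$. Let $\tilde C$ be its
normalization. Taking norms, we see that $M_0$ remains nonzero in
$\Pic(\tilde C)\otimes\QQ$. Thus $H^1(\O_{\tilde C})\neq0$, and so
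$H^1(\O_C)\neq0$. Since $D$ is critical, $D=C$. Now $H^1(\O_{\tilde C})$ is a
nonzero vector space over $H^0(\O_{\tilde C})$, whence
$$
\chi(\O_{\tilde C})\leq0=-\tfrac12L\cdot D=\chi(\O_C).
$$
This forces $\tilde C=C$. By (B), the divisor $L=K_X+C$ is semiample, a
contradiction.
\qed

\begin{theorem}\label{adjoint}
Let $D$ be an effective divisor on a regular surface $X$. Suppose that
$H^1(\O_D)\neq0$ and that $K_X+D$ is not $\QQ$-effective. Then $X$ has a ruling
over a curve of positive genus for which some component of $D$ is a section.
\end{theorem}

\proof
We use induction on $\rho(X)$. After decreasing $D$, we may assume that it is
critical. Put $L=K_X+D$.

Suppose first that $L\cdot E\leq0$ for some $(-1)$-curve $E$. If $E\subset D$,
then $L\cdot E=0$ by Lemma \ref{critical}. Otherwise $L\cdot E\geq-d(E)$. So
$L\cdot E=-a\,d(E)$ with $a\in\{0,1\}$. Let $h\co X\ra X'$ contract $E$, and
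put $D'=h_*D$. Then
$$
L=h^*(K_{X'}+D')+aE,\qquad h^*D'=D+(1-a)E.
$$
By the first equation, $K_{X'}+D'$ is not $\QQ$-effective. By the second,
$H^1(\O_{D'})=H^1(\O_{h^*D'})$ surjects onto $H^1(\O_D)$. Induction gives a
ruling on $X'$ with a section contained in $D'$. The induced ruling on $X$ and
the strict transform of this section are as required.

Now suppose that $L$ is positive on all $(-1)$-curves. By Proposition
\ref{nonvanishing}, it is negative on some extremal ray. An extremal ray on
which $D$ is negative is spanned by a component of $D$, and Lemma
\ref{critical} excludes this for our ray. So $K_X$ is negative on it and (A)
applies. The ray contains no $(-1)$-curve, and Lemma \ref{critical} also rules
out $\rho(X)=1$. Hence there is a fibration $X\ra B$ with generic fiber of genus
zero such that $L$ is negative on all vertical curves. It follows that $D$ has
no vertical components and has horizontal degree less than two. Thus $D$ is a
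section, the fibration is a ruling, and $h^1(\O_B)=h^1(\O_D)>0$.
\qed

\section{Ruled surfaces with a section}

A \emph{ruled pair} $(Y,S)$ consists of a surface $Y$, a ruling
$\pi\co Y\ra B$ over a curve of genus $g>0$, and a section $S\subset Y$. We
keep the letters $\pi$ and $S$ on all birational models over $B$, and identify
$S$ with $B$. For a closed point $b\in B$, put $d_b=[k(b):k]$.

\begin{lemma}\label{bundle}
Let $(X,S)$ be a ruled pair with $X$ regular. Then $X$ is obtained from a
$\PP^1$-bundle $X_0\ra B$ by successively blowing up closed points outside
$S$.
\end{lemma}

\proof
The section meets exactly one component $C_0$ of a given fiber $X_b$. This
component has multiplicity one and a regular $k(b)$-rational point, so
$d(C_0)=d_b$. If $X_b$ is reducible, then $C_0^2\leq-d_b$, and adjunction gives
\begin{equation}\label{root}
K_X\cdot C_0\geq-d_b.
\end{equation}
Since $K_X\cdot X_b=-2d_b$, some other component is a $(-1)$-curve. It is
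disjoint from $S$, and we contract it. After finitely many steps, each fiber
is an integral curve of arithmetic genus zero with a regular rational point,
that is, a projective line.
\qed

\medskip
In particular $R^1\pi_*\O_X=0$. So $H^1(\O_D)=0$ for every vertical divisor
$D\geq0$, and the maps $H^1(\O_B)\ra H^1(\O_X)\ra H^1(\O_S)$ are bijective.
Moreover, numerically trivial invertible sheaves on $X$ come from $B$.

The next result is our main tool. Call a $\QQ$-divisor \emph{$\pi$-nef} if it
is nonnegative on all vertical curves.

\begin{proposition}\label{key}
Let $(Y,S)$ be a ruled pair, and $N$ a $\QQ$-divisor of horizontal degree $m$.
\begin{enumerate}
\item If $N$ is $\pi$-nef, then $N+m(K_Y+S)\simq\pi^*M+V$, where $V\geq0$ is
vertical and $\deg M=N\cdot S+m(2g-2)$.
\item If $N$ is effective and does not contain $S$, then $N+m(K_Y+S)$ is
$\QQ$-linearly equivalent to an effective vertical $\QQ$-divisor.
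\end{enumerate}
\end{proposition}

\proof
Suppose first that $Y=X$ is regular and $N$ is $\pi$-nef. We show that
\begin{equation}\label{keyformula}
N+m(K_X+S)\simq\pi^*(N|_S+mK_B)+V
\end{equation}
with $V\geq0$ vertical. On a $\PP^1$-bundle the left side comes from $B$,
because its horizontal degree is zero. Restriction to $S$ gives the formula
with $V=0$. Otherwise, let $h\co X\ra X'$ be the last blowing-up in Lemma
\ref{bundle}, with exceptional curve $E\subset X_b$. Write $N=h^*N'-aE$. Then
$N'$ is $\pi$-nef, $N'|_S=N|_S$, and
$$
a\,d(E)=N\cdot E\leq N\cdot X_b=m\,d_b\leq m\,d(E).
$$
So $a\leq m$, and \eqref{keyformula} follows by induction from
$$
N+m(K_X+S)=h^*\bigl(N'+m(K_{X'}+S)\bigr)+(m-a)E.
$$

In general, choose a resolution $X\ra Y$. For (i), apply \eqref{keyformula} to
the pullback of $N$ and push forward. For (ii), we may assume by linearity that
$N$ is a horizontal integral curve. Its strict transform is $\pi$-nef and has
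effective restriction to $S$. Also $h^0(K_B)=g>0$. So we may again push
forward \eqref{keyformula}.
\qed

\begin{lemma}\label{adjunction}
Every ruled pair satisfies $(K_Y+S)\cdot S\geq2g-2$. If equality holds, then
$Y$ is regular along $S$.
\end{lemma}

\proof
On the minimal resolution $h\co X\ra Y$ we have $h^*(K_Y+S)=K_X+S+G$. Here $G$
is effective and exceptional, and contains every exceptional curve that meets
$S$. Intersecting with $S$ gives $2g-2+G\cdot S$.
\qed

\section{Surfaces with a nonrational singularity}

We now extend Theorem 2.2 of \cite{S01} to arbitrary fields. We begin with a
contraction criterion. Its proof follows Artin \cite{Artin}; compare also
\cite{S00}, Corollary 5.2.

\begin{proposition}\label{contraction}
Let $R$ be a negative definite curve on a regular surface $X$. Suppose that
there is no divisor $D\geq0$ supported on $R$ for which $K_X+D$ is
$\QQ$-effective. Then one of the following holds:
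\begin{itemize}
\item[(a)] $H^1(\O_D)=0$ for all $D\geq0$ supported on $R$.
\item[(b)] There is a ruled pair $(X,S)$ with $S\subset R$, and all other
components of $R$ are vertical.
\end{itemize}
In both cases, $R$ is the exceptional curve of a contraction $f\co X\ra Z$ with
$Z$ projective. An invertible sheaf on $X$ comes from $Z$ if and only if it has
degree zero on all components of $R$ and, in case \textup{(b)}, is trivial on
$S$.
\end{proposition}

\proof
If (a) fails, Theorem \ref{adjoint} yields a ruled pair $(X,S)$ with
$S\subset R$. Suppose $T\subset R$ is another horizontal component, of
horizontal degree $m$. By Proposition \ref{key}, the class $K_X+S+T/m$ is
$\QQ$-effective. Then so is $K_X+S+T$, contrary to the assumption. Hence (b)
holds.

Let $\shL$ be an invertible sheaf satisfying the stated conditions, which are
clearly necessary. We claim that $\shL|_D$ is trivial for each $D\geq0$ with
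support $R$. The group scheme $\Pic^0_D$ is smooth and connected of dimension
$h^1(\O_D)$, and contains the class of $\shL|_D$ (\cite{BLR}, \S\S8.4 and 9.2).
This settles case (a). In case (b), the group $H^2(\O_X(-D))$ is dual to
$H^0(K_X+D)=0$, so $h^1(\O_D)\leq h^1(\O_X)=g$. The composition
$$
\Pic^0_B\lra\Pic^0_D\lra\Pic^0_S
$$
is an isomorphism of $g$-dimensional groups. So the first arrow is a closed
embedding into a smooth connected group of dimension at most $g$. Hence both
arrows are isomorphisms, and the claim follows.

Choose an ample divisor $H$ and a divisor $D\geq0$ with support $R$ such that
$H+D$ has degree zero on all components of $R$. In case (b), add to $H$ the
pullback of a divisor of degree zero on $B$, so that $H+D$ becomes trivial on
$S$. Passing to multiples, we may assume that $H$ is very ample and
$H^1(\O_X(H))=0$. By the claim there is an exact sequence
$$
0\lra\O_X(H)\lra\O_X(H+D)\lra\O_D\lra0.
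$$
Thus $H+D$ is base point free. It is positive on all integral curves outside
$R$, so Stein factorization gives $f$. Finally, the claim and the theorem on
formal functions show that $\shL$ is trivial over a neighborhood of each point
of $f(R)$. So it comes from $Z$.
\qed

\medskip
The proposition applies to any negative definite vertical curve on a regular
ruled pair, and we are then in case (a). Consequently, the surface $Y$ in any
ruled pair $(Y,S)$ is projective and $\QQ$-factorial, with rational
singularities.

\begin{theorem}\label{structure}
Let $Z$ be a surface with a nonrational singularity, and suppose that $K_Z$ is
not $\QQ$-effective.
\begin{enumerate}
\item There is a unique ruled pair $(Y,S)$ with a contraction $u\co Y\ra Z$
whose exceptional curve is $S$.
\item The point $z=u(S)$ is $k$-rational and is the only nonrational
singularity. For each resolution $f\co X\ra Z$, the sheaf $R^1f_*\O_X$ has
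length $g$.
\item The surface $Z$ is projective, $H^1(\O_Z)=0$, and $\Pic(Z)$ is free of
finite rank.
\end{enumerate}
\end{theorem}

\proof
Let $f\co X\ra Z$ be the minimal resolution and $R$ its exceptional curve.
Since $f_*(K_X+D)=K_Z$ for all $D$ supported on $R$, Proposition
\ref{contraction} applies. So $Z$ is projective, and by the theorem on formal
functions we are in case (b). Contracting the vertical components of $R$ gives
$(Y,S)$.

For any pair as in (i), the minimal resolution of $Y$ is $X$, and $S$ is the
only component of $R$ with $H^1(\O_S)\neq0$. This determines $Y$ and $S$. Let
$F$ be a closed fiber of a second ruling on $X$ with section $S$, and $m$ its
horizontal degree for the first. Then $F$ is nef and $F+m(K_X+S)$ is
$\QQ$-effective, whereas $F^2=0$ and $(K_X+S)\cdot F<0$. Hence $m=0$ and the
rulings agree. This proves (i).

The Leray spectral sequence gives an exact sequence
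$$
0\lra H^1(\O_Z)\lra H^1(\O_X)\lra H^0(R^1f_*\O_X)\lra H^2(\O_Z),
$$
whose last term is dual to $H^0(K_Z)=0$. Classes from $Z$ vanish on $S$, and
$H^1(\O_X)\ra H^1(\O_S)$ is bijective. Therefore $H^1(\O_Z)=0$ and
$h^0(R^1f_*\O_X)=g$. Since $k(z)\subset H^0(\O_S)=k$ and $Y$ has rational
singularities, (ii) follows.

If $\shL\in\Pic(Z)$ is numerically trivial, then $f^*\shL$ comes from $B$ and
is trivial on $S$. So $\shL$ is trivial. Thus $\Pic(Z)$ embeds into the lattice
of numerical divisor classes on $X$.
\qed

\section{Contractions of ruled surfaces}\label{slopes}

Here we determine which ruled pairs occur in Theorem \ref{structure}. By Lemma
\ref{bundle} and Proposition \ref{contraction}, the ruled pairs over $B$ are
exactly those obtained as follows.
\begin{enumerate}
\item Choose a $\PP^1$-bundle $X_0\ra B$ with a section $S$. Write
$\O_S(-S)=\O_B(A)$ and $e=\deg A$.
\item Choose a sequence $X\ra X_0$ of blowing-ups of closed points outside
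$S$. Let $\Gamma_b$ be the set of components of $X_b$.
\item Choose nonempty subsets $V_b\subset\Gamma_b$, and let $h\co X\ra Y$
contract all other vertical curves.
\end{enumerate}
We call these data a \emph{presentation} of $(Y,S)$, and identify $V_b$ with
the set of components of $Y_b$. The minimal resolution of $Y$ gives a
canonical presentation, since $X_0$ is recovered by contracting the vertical
curves disjoint from $S$.

For $C\in\Gamma_b$, let $\mu(C)$ and $\nu(C)$ be its multiplicities in $X_b$
and $K_{X/X_0}$, and define its \emph{slope} as
$$
\lambda(C)=\nu(C)/\mu(C).
$$
Whatever the residue fields of the centers, the fibers have regular components
and normal crossings at every stage. So the pairs $(\mu,\nu)$ obey a simple
recursion. A fiber of $X_0$ has the pair $(1,0)$. A center on a single
component, or on two components, produces a curve with the pair
\begin{equation}\label{recursion}
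(\mu,\nu+1)\qquad\text{or}\qquad(\mu+\mu',\nu+\nu'+1),
\end{equation}
respectively. From $K_{X_0}+2S\sim\pi^*(K_B-A)$ we get
\begin{equation}\label{canonical}
K_Y+2S\sim\pi^*(K_B-A)+\sum_b\sum_{E\in V_b}\lambda(E)\mu(E)E.
\end{equation}
Define two $\QQ$-divisors on $B$ by
$$
\Lambda^-=K_B-A+\sum_b\Bigl(\min_{E\in V_b}\lambda(E)\Bigr)b,\qquad
\Lambda^+=K_B-A+\sum_b\Bigl(\max_{E\in V_b}\lambda(E)\Bigr)b.
$$
Effective divisors of horizontal degree zero are vertical, and rational
functions with vertical divisor come from $B$. Comparing coefficients in
\eqref{canonical}, we find for every $\QQ$-divisor $M$ on $B$:
\begin{equation}\label{effective}
\begin{aligned}
K_Y+2S\text{ is $\QQ$-effective}&\iff\Lambda^-\text{ is $\QQ$-effective},\\
-K_Y-2S-\pi^*M\text{ is $\QQ$-effective}&\iff
-\Lambda^+-M\text{ is $\QQ$-effective}.
\end{aligned}
\end{equation}

The following converse to Theorem \ref{structure} completes the classification
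of the surfaces considered there.

\begin{theorem}\label{converse}
The section $S\subset Y$ contracts to a surface $Z$ on which $K_Z$ is not
$\QQ$-effective if and only if $S^2<0$ on $Y$ and $\Lambda^-$ is not
$\QQ$-effective. In this case the image of $S$ is a nonrational singularity,
and
$$
\rho(Z)=1+\sum_b(|V_b|-1).
$$
\end{theorem}

\proof
The conditions are necessary by \eqref{effective}. Assume that they hold. By
Proposition \ref{contraction}, it suffices to see that no class $K_Y+aS$ with
$a\in\QQ$ is $\QQ$-effective. Otherwise we can arrange, by decreasing $a$,
that $K_Y+aS\simq T\geq0$ with $S\not\subset T$. The horizontal degree of $T$
is $m=a-2\geq0$. By Proposition \ref{key}, the class
$$
T+m(K_Y+S)\simq(m+1)(K_Y+2S)
$$
is $\QQ$-effective. This contradicts \eqref{effective}.

The singularity is nonrational because $H^1(\O_S)\neq0$. Consider a divisor on
$X$ orthogonal to all curves contracted in $Z$. After adding the pullback of a
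divisor of degree zero on $B$, it comes from $Z$, by Proposition
\ref{contraction}. So $\rho(Z)$ equals $\rho(X)=2+\sum(|\Gamma_b|-1)$ minus the
number of contracted curves.
\qed

\medskip
To treat the anticanonical class, we use the divisors
$$
N_t=-K_Y-(2-t)S,\qquad t\in\QQ.
$$
The horizontal degree of $N_t$ is $t$. Direct calculation and Lemma
\ref{adjunction} give
\begin{equation}\label{identity}
N_t+t(K_Y+S)=(1-t)N_0,\qquad N_1\cdot S\leq2-2g\leq0.
\end{equation}
For $\PP^1$-bundles over algebraically closed fields, the bigness criterion
in the next result is \cite{OO}, Theorem 1.1.

\begin{proposition}\label{big}
We have $\deg\Lambda^+<0$ if and only if $S^2<0$ on $Y$ and $-K_Y$ is big. In
this case $X_0=\PP(\O_B\oplus\O_B(-A))$, and $\NEP(Y)$ is the polyhedral cone
generated by $S$ and the vertical curves.
\end{proposition}

\proof
Fix a closed fiber $F$. By \eqref{effective}, the inequality $\deg\Lambda^+<0$
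means that $N_0-\epsilon F$ is $\QQ$-linearly equivalent to an effective
vertical divisor for some rational $\epsilon>0$. If this holds, then
$N_0\cdot S>0\geq N_1\cdot S$, so $S^2<0$. Moreover $-K_Y=2S+N_0$ is big,
because $(\epsilon'S+\epsilon F)^2>0$ for small $\epsilon'>0$.

Conversely, suppose $S^2<0$ and $-K_Y$ is big. Write
$-K_Y\simq(2-t)S+T+\epsilon F$, with $\epsilon>0$, $T\geq0$ and
$S\not\subset T$. Then $N_t\cdot S>0\geq N_1\cdot S$, so $t<1$. By
\eqref{identity} and Proposition \ref{key}, the class
$(1-t)N_0-\epsilon F\simq T+t(K_Y+S)$ is $\QQ$-effective. Hence
$\deg\Lambda^+<0$.

Slopes are nonnegative, so this inequality implies $e>2g-2$ and
$H^1(\O_B(A))=0$. Thus $\pi_*\O_{X_0}(S)$, an extension of $\O_B(-A)$ by
$\O_B$, splits. Finally, each integral curve $T\neq S$ of horizontal degree
$m$ satisfies
\begin{equation}\label{decomposition}
T=\bigl(T+m(K_Y+S)\bigr)+mN_0+mS,
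\end{equation}
and the first two summands are $\QQ$-linearly equivalent to effective vertical
divisors.
\qed

\section{Classification of del Pezzo surfaces}

Fix a presentation of a ruled pair $(Y,S)$. We first define the local
invariants at a closed point $b\in B$. Regard $\Gamma_b$ as the intersection
graph of $X_b$, which is a tree. If two components $C,C'$ meet in the point
$x$, give the edge between them the weight
$$
c(C,C')=\mu(C)\mu(C')[k(x):k(b)].
$$
The Laplacian of a function $\psi\co\Gamma_b\ra\QQ$ is
$$
\Delta\psi(C)=\sum_{C'}c(C,C')\bigl(\psi(C)-\psi(C')\bigr),
$$
where $C'$ runs through the neighbors of $C$. Let $C_0\in\Gamma_b$ be the
component meeting $S$, and $\delta$ its characteristic function. For
$t\in\QQ$, let $\psi_t$ be the solution of
\begin{equation}\label{laplace}
\psi_t=\lambda\ \text{ on }V_b,\qquad
\Delta\psi_t+t\delta=0\ \text{ on }\Gamma_b\setminus V_b.
\end{equation}
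It exists and is unique, since the graph is connected and $V_b$ is nonempty.
It is affine linear in $t$. Define numbers $\alpha_b,\beta_b$ and affine linear
functions $m_E$ by
$$
\psi_t(C_0)=\beta_b-t\alpha_b,\qquad
m_E(t)=\Delta\psi_t(E)+t\delta(E)\quad(E\in V_b).
$$
If $X_b$ is irreducible, then $\alpha_b=\beta_b=0$. So we can form the
$\QQ$-divisor
$$
\Theta_t=(1-t)A-K_B-\sum_b(\beta_b-t\alpha_b)\,b.
$$

\begin{lemma}\label{numbers}
We have $\mu(E)\,N_t\cdot E=d_b\,m_E(t)$ for $E\in V_b$, and
$(h^*N_t)|_S\simq\Theta_t$. In particular, $N_t\cdot S=\deg\Theta_t$ and
$S^2=-e+\sum d_b\alpha_b$ on $Y$.
\end{lemma}

\proof
On $X$, consider
$$
P=tS+\pi^*(A-K_B)-\sum_b\sum_{C\in\Gamma_b}\psi_t(C)\mu(C)C.
$$
Then $h_*P\simq N_t$ by \eqref{canonical}. Using $X_b\cdot C=0$ to eliminate
$C^2$, we find
$$
\mu(C)\,P\cdot C=d_b\bigl(t\delta(C)+\Delta\psi_t(C)\bigr)
\qquad\text{for all }C\in\Gamma_b.
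$$
This vanishes on the curves contracted by $h$, so $P\simq h^*N_t$. Since
$P|_S\simq\Theta_t$, all assertions follow.
\qed

\medskip
By the lemma, each $m_E$ is nondecreasing, because $S\cdot E\geq0$, and
$\sum_{E\in V_b}m_E(t)=t$. Call the fiber over $b$ \emph{admissible} if
$$
m_E(1)>0\qquad\text{for all }E\in V_b.
$$
In this case, let $\tau_b$ be the smallest $t$ for which all $m_E(t)$ are
nonnegative. It is a rational number with $0\leq\tau_b<1$, and the $m_E(t)$
are all positive exactly when $t>\tau_b$. If $V_b=\{E\}$, then $m_E(t)=t$ and
$\psi_0$ is constant. So an irreducible fiber of $Y$ is admissible, with
\begin{equation}\label{irreducible}
\tau_b=0,\qquad\beta_b=\lambda(E).
\end{equation}
We come to the main result.

\begin{theorem}\label{main}
Let $k$ be any field, and $(Y,S)$ a ruled pair with a presentation. The section
$S$ contracts to a del Pezzo surface if and only if every fiber is admissible
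and
\begin{equation}\label{inequality}
(1-\tau)e>2g-2+\sum_b d_b(\beta_b-\tau\alpha_b),
\qquad\text{where }\tau=\max_b\tau_b.
\end{equation}
Contraction of $S$ gives a bijection between the isomorphism classes of such
ruled pairs and those of del Pezzo surfaces with a nonrational singularity.

For such a contraction $u\co Y\ra Z$, we have $\deg\Lambda^+<0$ and
$u^*(-K_Z)=N_\theta$, where
$$
\theta=\frac{e-2g+2-\sum d_b\beta_b}{e-\sum d_b\alpha_b}
\qquad\text{and}\qquad\tau<\theta\leq1.
$$
\end{theorem}

\proof
By Lemma \ref{numbers}, inequality \eqref{inequality} says $N_\tau\cdot S>0$,
and the formula for $\theta$ says $N_\theta\cdot S=0$.

Suppose that $u\co Y\ra Z$ contracts $S$ and that $Z$ is del Pezzo. Then
$S^2<0$ and $u^*(-K_Z)=N_\theta$. The function $t\mapsto N_t\cdot S$ is
strictly decreasing, so $\theta\leq1$ by \eqref{identity}. As $N_\theta$ is
positive on all vertical curves, we have $m_E(1)\geq m_E(\theta)>0$ for all
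$E$. Thus the fibers are admissible and $\theta>\tau$. This gives
$N_\tau\cdot S>0$.

Conversely, suppose that the fibers are admissible and $N_\tau\cdot S>0$. Since
$\tau<1$ and $N_1\cdot S\leq0$, we have $S^2<0$ and $\tau<\theta\leq1$. The
divisor $N_\tau$ is $\pi$-nef. By \eqref{identity} and Proposition \ref{key},
$$
(1-\tau)N_0\simq\pi^*M+V,\qquad\deg M=N_\tau\cdot S+\tau(2g-2)>0,
$$
with $V\geq0$ vertical. So $N_0$ is $\QQ$-linearly equivalent to a nonzero
effective vertical divisor, and \eqref{effective} gives
$\deg\Lambda^-\leq\deg\Lambda^+<0$. By Theorem \ref{converse}, the contraction
$u\co Y\ra Z$ exists and creates a nonrational singularity.

The divisor $u^*(-K_Z)=N_\theta$ is positive on all vertical curves, because
$\theta>\tau$. Hence
$$
K_Z^2=N_\theta\cdot(N_0+\theta S)=N_\theta\cdot N_0>0.
$$
If $T\neq S$ is an integral curve of horizontal degree $m>0$, then
\eqref{decomposition} gives
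$N_\theta\cdot T\geq m\,N_\theta\cdot N_0>0$. Therefore $Z$ is del Pezzo.

On any del Pezzo surface, $-K_Z$ is nef and has negative intersection with
$K_Z$, so $K_Z$ is not $\QQ$-effective. The bijection now follows from Theorem
\ref{structure}.
\qed

\begin{remark}\label{marking}
In the canonical presentation, $X$ is the minimal resolution of the del Pezzo
surface $Z$. Then $K_X$ is nonnegative on the contracted curves and negative on
all others. So $V_b=\{C\in\Gamma_b\mid K_X\cdot C<0\}$. Together with
Proposition \ref{big}, this shows that $Z$ is determined by $B$, the class of
$A$, and the centers of the blowing-ups.
\end{remark}

We next recover the hierarchy of \cite{S01}, now over any field. Suppose that
$Y$ has irreducible fibers. Then $\Lambda^-=\Lambda^+$, and by
\eqref{canonical} the degree $\ell(Y)$ of this divisor equals
$(K_Y+2S)\cdot S$. An \emph{elementary transformation} in the sense of
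\cite{S01} first blows up a regular closed point $y\in Y_b$, which we take
outside $S$. It then repeatedly blows up a point where the newest exceptional
curve meets another fiber component. Finally it contracts all components over
$b$ but the newest. Label the old fiber $(1,0)$ and the first exceptional curve
$(1,1)$, and add labels when blowing up an intersection point. The label
$(r,s)$ of the last curve is the \emph{type} of the transformation.

\begin{corollary}\label{rankone}
A del Pezzo surface of base number one with a nonrational singularity is the
contraction of $S$ on the last term of a sequence $X_0=Y_1,\ldots,Y_n$ of
elementary transformations, and every $Y_i$ contracts to such a surface. Let
$\mu$ be the multiplicity of the fiber of $Y_n$ over $b$. A further
transformation over $b$ of type $(r,s)$ leads to a del Pezzo surface if and
only if
$$
\ell(Y_n)+d_b\,\frac{r+s-1}{r\mu}<0.
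$$
\end{corollary}

\proof
By Theorem \ref{converse}, base number one means that the fibers of $Y$ are
irreducible. By \eqref{irreducible}, the criterion of Theorem \ref{main} then
reads $\ell(Y)<0$. If the old fiber has the pair $(\mu,\nu)$, induction with
\eqref{recursion} shows that a curve with label $(r,s)$ has the pair
$(r\mu,\,r\nu+r+s-1)$. So the transformation increases $\ell$ by
$d_b(r+s-1)/(r\mu)>0$, as in \cite{S01}, Lemma 5.1.

It remains to find the sequence. In the canonical presentation, each reducible
fiber $X_b$ contains only one $(-1)$-curve, by Remark \ref{marking}. Hence each
center over $b$ after the first lies on the preceding exceptional curve, and
the last exceptional curve is the one that survives on $Y$. Cut this sequence
before each center that lies on only one fiber component. Such a center is a
regular point outside $S$ on the model that retains only this component. So
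the pieces are elementary transformations.
\qed

\begin{corollary}
Let $Z$ be a del Pezzo surface as in Theorem \ref{main}. Its cone of curves is
generated by the images of the vertical curves. It has exactly $\prod_b|V_b|$
contractions onto surfaces of base number one, and these are del Pezzo.
\end{corollary}

\proof
The first assertion follows from Proposition \ref{big}. Keeping one element of
each $V_b$ gives a pair $(Y',S)$ with $\ell(Y')\leq\deg\Lambda^+<0$, hence a
contraction of $Z$ onto a del Pezzo surface of base number one. Conversely, let
$Z\ra Z'$ be any contraction. A whole fiber cannot be contracted. So $-K_{Z'}$,
the image of $N_0$, is $\QQ$-linearly equivalent to a nonzero effective
divisor, and $K_{Z'}$ is not $\QQ$-effective. By Proposition \ref{key}~(ii), no
horizontal curve other than $S$ is contracted. Now apply the formula for the
base number in Theorem \ref{converse}.
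\qed

\medskip
The next consequence extends a result of \cite{HW} to arbitrary fields.

\begin{corollary}
Let $Z$ be a del Pezzo surface with a nonrational singularity that is
Gorenstein or log canonical. Then $Z$ is the cone over a regular curve of genus
one.
\end{corollary}

\proof
The discrepancy of $S$ is $\theta-2$, and $0<\theta\leq1$. Either assumption
forces $\theta=1$. By Lemma \ref{adjunction}, we have $g=1$ and $Y$ is regular
along $S$. So in the canonical presentation $C_0\in V_b$ for each $b$, and
$(K_X+S)\cdot C_0\leq-N_1\cdot h(C_0)<0$. By \eqref{root}, the fiber $X_b$ is
irreducible. Hence $Y=\PP(\O_B\oplus\O_B(-A))$.
\qed

\begin{example}\label{star}
Blow up $n\geq2$ closed points outside $S$ on one fiber of $X_0$, of degrees
$l_1,\ldots,l_n$ over $k(b)$. Let $V_b$ consist of the exceptional curves
$E_i$, and put $l=\sum l_i$. Then $\psi_t(C_0)=1-t/l$ and $m_{E_i}(t)=tl_i/l$.
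So the fiber is admissible, with $\tau_b=0$ and $\beta_b=1$. We obtain a del
Pezzo surface of base number $n$ if and only if $e>2g-2+d_b$. In particular,
the base number is unbounded for suitable fixed $B$ and $A$.
\end{example}

\begin{example}
Blow up a $k(b)$-rational point of $C_0\setminus S$ to get $C_1$. Then blow up
a $k(b)$-rational point of $C_1\setminus C_0$ to get $C_2$, and the point
$C_0\cap C_1$ to get $C_3$. The graph is the chain $C_0,C_3,C_1,C_2$, with
slopes $0,1,1,2$ and edge weights $2,2,1$. For $V_b=\{C_2,C_3\}$, the function
$\psi_t$ takes the values $1-t/2,\ 1,\ 4/3,\ 2$. Therefore
$$
m_{C_3}(t)=t-\tfrac23,\quad m_{C_2}(t)=\tfrac23,\quad
\alpha_b=\tfrac12,\quad\beta_b=1,\quad\tau_b=\tfrac23.
$$
Suppose no other fiber is modified. For $e>2g-2+2d_b$, the surface $Z$ exists
and both of its contractions of base number one are del Pezzo. But $Z$ itself
is del Pezzo only for $e>6g-6+2d_b$. So the general criterion does not reduce
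to that for base number one.
\end{example}

\section{Anticanonical rings}

For a surface $W$, put $R(-K_W)=\bigoplus_{n\geq0}H^0(W,-nK_W)$ and
$P(-K_W)=\Proj R(-K_W)$. The class $-K_W$ is \emph{big} if $h^0(-nK_W)$ grows
quadratically. Over perfect fields, Theorem 6.1 of \cite{S01} shows that
$P(-K_W)$ is then a proper surface with at most one point removed. We prove
this over any field, and determine when the point is missing.

\begin{theorem}\label{model}
Let $W$ be a surface with $-K_W$ big. Then $R(-K_W)=R(-K_Z)$ for a del Pezzo
surface $Z$ birational to $W$. If $Z$ has a nonrational singularity $z$, let
$\Theta_\theta$ be the associated $\QQ$-divisor of degree zero on $B$.
\begin{enumerate}
\item If $Z$ has only rational singularities, or if $\Theta_\theta\simq0$, then
$R(-K_W)$ is finitely generated and $P(-K_W)=Z$.
\item Otherwise $R(-K_W)$ is not finitely generated and
$P(-K_W)=Z\setminus\{z\}$.
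\end{enumerate}
In both cases, $P(-K_W)$ is the $\QQ$-Gorenstein locus of $Z$.
\end{theorem}

\proof
The minimal resolution $X$ of $W$ has the same anticanonical ring, because its
discrepancies are nonpositive. Let $-K_X=P+N$ be the Zariski decomposition
\cite{Zariski}. Since $P^2>0$, the curves orthogonal to $P$ form a negative
definite curve $R$, which contains the support of $N$. For $D$ supported on
$R$ we have $(K_X+D)\cdot P=-P^2<0$. So Proposition \ref{contraction} gives a
contraction $f\co X\ra Z$ of $R$, and $P=f^*(-K_Z)$. Thus $Z$ is del Pezzo, and
$$
H^0(Z,-nK_Z)=H^0(X,\lfloor nP\rfloor)=H^0(X,-nK_X).
$$
By Proposition \ref{contraction} and Lemma \ref{numbers}, the divisor $K_Z$ is
$\QQ$-Cartier exactly in case (i). In that case $-K_Z$ is ample by Nakai's
criterion, and the assertions follow.

In case (ii), take $(Y,S)$ as in Theorem \ref{main}. The open set
$Z\setminus\{z\}=Y\setminus S$ is $\QQ$-factorial, so it is the
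$\QQ$-Gorenstein locus. For rational $t$ with $\tau<t<\theta$, the divisor
$N_t=N_\theta-(\theta-t)S$ is positive on $S$ and on all vertical curves. By
Proposition \ref{big} and Kleiman's criterion, it is ample.

Let $s\neq0$ be a section of $-nK_Z$ with $n>0$, and let $T_s\simq nN_\theta$
be the pullback of its divisor to $Y$. Then $T_s$ contains $S$. Otherwise its
restriction to $S$ would be effective of degree zero, giving
$\Theta_\theta\simq0$. So for small $\epsilon>0$, the divisor $T_s-\epsilon S$
is effective and ample, with the same support as $T_s$. Hence
$Y\setminus T_s$ is affine. Its ring of functions is $R(-K_Z)_{(s)}$. These
open sets cover $Y\setminus S$, because a multiple of $N_t$ is base point free.
Gluing them gives $P(-K_W)=Y\setminus S$. This scheme is not proper, so the
ring is not finitely generated.
\qed

\begin{remark}
If repetitions are allowed, our surfaces can be listed without solving
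\eqref{laplace}. Take all blowing-ups $X\ra X_0$ as in Section \ref{slopes}
with
$$
e>2g-2+\sum_b d_b\max_{C\in\Gamma_b}\lambda(C).
$$
Then $-K_X$ is big by Proposition \ref{big}. As $K_X\cdot S>0$, the morphism
$X\ra Z$ in the preceding proof contracts $S$. So $Z$ is a del Pezzo surface
with a nonrational singularity. Conversely, the minimal resolution of any such
surface satisfies the inequality, again by Proposition \ref{big}.
\end{remark}

\begin{example}
Let $k=\FF_p(a_1,a_2)$ be a rational function field, and $q\geq3$ a power of
$p$. The plane curve $B$ defined by $x_0^q+a_1x_1^q+a_2x_2^q=0$ is regular, of
genus $(q-1)(q-2)/2>0$. Over $k(a_1^{1/q},a_2^{1/q})$ it becomes a multiple
line. The cones over $B$ with $e>2g-2$, together with Example \ref{star}, give
geometrically nonreduced del Pezzo surfaces with a nonrational singularity, for
every $p>0$ and every base number. Since $B$ is dominated by a projective line
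over a finite extension of $k$, all divisor classes of degree zero on $B$ have
finite order. So these surfaces are $\QQ$-factorial by Proposition
\ref{contraction}, and their anticanonical rings are finitely generated.
\end{example}

\end{document}
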